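\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathcal{E}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Exact rates for Bayesian log-concave density estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In every dimension $d$, we construct a prior on log-concave densities, not depending on the sample size, whose posterior contracts at exactly the minimax rate in Hellinger distance. This requires determining that rate. We show that the minimax squared Hellinger risk is of order $n^{-2/3}(\log n)^{1/3}$ for $d=2$ and $n^{-2/(d+1)}$ for all $d\ge3$, complementing the known order $n^{-4/5}$ for $d=1$. We also improve the contraction rate of the univariate Dirichlet process prior of Mariucci, Ray and Szab\'o from $(\log n)n^{-2/5}$ to $(\log n/n)^{2/5}$, and prove that the new rate is sharp for that prior.
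\end{abstract}

\section{Introduction}

Log-concavity allows a density on $\R^d$ to be estimated without choosing a bandwidth or a parametric family. The difficulty of the problem is usually measured by the squared Hellinger risk. Kim and Samworth \cite{KS} proved minimax lower bounds of order $n^{-4/5}$ for $d=1$ and $n^{-2/(d+1)}$ for $d\ge2$. They showed that the maximum likelihood estimator (MLE) attains the first (see also \cite{DW}), and attains the second up to a factor $\log n$ when $d=2,3$. Kur, Dagan and Rakhlin \cite{KDR} extended this upper bound, with the same factor, to $d\ge4$. The logarithmic gap is still present in the recent survey \cite{Sam}.

The Bayesian theory was started by Mariucci, Ray and Szab\'o \cite{MRS}, who treat $d=1$. They show that a prior mass condition alone gives posterior contraction at any Hellinger rate between $n^{-2/5}$ and $n^{-3/8-\rho}$, $\rho>0$. From this they obtain the rate $(\log n)n^{-2/5}$ for an exponentiated Dirichlet process mixture. They leave the multivariate case open, and we know of no later improvement of their rate.

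We prove their general theorem in all dimensions and without an upper restriction on the rate. We then construct a prior that attains the minimax rate with no logarithmic loss, and we identify this rate. In the plane it differs from both the known lower bound and the known upper bound. Finally, we find the exact rate of the prior of \cite{MRS}, which shows that a different prior is needed to reach $n^{-2/5}$.

Our main idea is to approximate $\varphi=-\log f$ from below, with an error proportional to $\eps|\nabla\varphi|^{1/2}$. The resulting squared Hellinger error is essentially $\eps^2\int|\nabla f|$, which is $O(\eps^2)$ however complicated the support of $f$ may be. Such an approximation is a weighted uniform approximation of the Legendre transform of $\varphi$, and a partial Moreau envelope makes that transform regular enough for a series prior. This smoothing is a relative of the nearest point method of Dudley \cite{Dud} and Bronshtein \cite{Bro}. Dyadic boundary layers appear in the entropy bounds of \cite{GS,GW}, and accuracies that depend on the level of $f$ in those of \cite{DW,KS}. Priors on maxima of hyperplanes were used in \cite{HD}, and Laplace series priors are studied in \cite{ADH}. The passage from prior mass to contraction follows \cite{GGV}.

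Section \ref{sec:main} contains the priors and the results, which are discussed in Section \ref{sec:disc}. The theorems are proved in Section \ref{sec:proofs} and the supporting estimates in Section \ref{sec:tech}.

\textit{Notation}: We write $|x|=\max_i|x_i|$, and $|x|_1,|x|_2$ for the $\ell^1$ and Euclidean norms. For densities $f,g$, put $h^2(f,g)=\int(\sqrt f-\sqrt g)^2$, $K(f,g)=\int f\log(f/g)$, $V(f,g)=\int f\log^2(f/g)$ and $\chi^2(f,g)=\int f^2/g-1$. Recall that $h^2\le\chi^2$. The Legendre transform of $\varphi$ is $\varphi^*(p)=\sup_x\{p\cdot x-\varphi(x)\}$, and $f_\varphi=e^{-\varphi}/\int e^{-\varphi}$. Unless stated otherwise, the positive constants $c,C$ and those implicit in $\lesssim,\gtrsim,\asymp$ depend only on $d$. They may change from line to line.

\section{Main Results}\label{sec:main}

Let $\F$ be the class of upper semi-continuous log-concave densities on $\R^d$. For $\kappa\ge1$, let $\F^\kappa$ consist of those whose mean has Euclidean norm at most $\kappa$ and whose covariance matrix has all eigenvalues in $[1/\kappa,\kappa]$. We observe $X^n=(X_1,\dots,X_n)$, i.i.d.\ from $f_0\in\F$, with $n\ge2$. Define
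\[
r_n=\begin{cases}n^{-2/5},&d=1,\\ n^{-1/3}(\log n)^{1/6},&d=2,\\ n^{-1/(d+1)},&d\ge3,\end{cases}
\qquad
\Ent(\eps)=\begin{cases}\eps^{-1/2},&d=1,\\ \eps^{-1}\sqrt{\log(e/\eps)},&d=2,\\ \eps^{-(d-1)},&d\ge3,\end{cases}
\]
for $0<\eps\le1$, so that $\Ent(r_n)\asymp nr_n^2$. The first result extends Theorem 1 of \cite{MRS}.

\begin{theorem}\label{thm:gen}
Let $\Pi$ be any prior on $\F$, let $f_0\in\F$, $\eps\ge r_n$ and $L\ge1$, and suppose that
\begin{equation}\label{eq:mass}
\Pi\big(f:K(f_0,f)\le\eps^2,\ V(f_0,f)\le\eps^2\big)\ge e^{-Ln\eps^2}.
\end{equation}
Then, for a constant $M=M(d,L)$,
\[
\E_{f_0}\Pi\big(f:h(f,f_0)>M\eps\mid X^n\big)\le C/(n\eps^2).
\]
If \eqref{eq:mass} holds for the set $\{f:\chi^2(f_0,f)\le\eps^2\}$ instead, the bound improves to $Ce^{-n\eps^2}$.
\end{theorem}

We now build the prior in four steps. All draws are independent, and every $\xi$ is a standard Laplace variable.

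\textit{Step 1: two random series.} Let $Z=[-2,2]^{d-1}$ and let $Z_l$ be its regular grid with $(2^l+1)^{d-1}$ points. Let $\Lambda_{l,v}$, $v\in Z_l$, be the associated piecewise multilinear hat functions. For $d=1$, $Z=Z_l$ is a single point and $\Lambda_{l,v}=1$. Let $\Delta_{l,i}$, $1\le i\le2^l$, be the symmetric triangle function of height one on $[(i-1)2^{-l},i2^{-l}]$. Put
\[
U^{(q)}(z)=\sum_{l=0}^q4^{-l}\sum_{v\in Z_l}\xi_{l,v}\Lambda_{l,v}(z),\qquad
Y(t)=\sum_{l=0}^{2m}2^{m-l+|l-m|/2}\sum_{i=1}^{2^l}\xi_{l,i}\Delta_{l,i}(t),
\]
where $m$ is random with $\P(m=i)=2^{-i-1}$, $i\ge0$.

\textit{Step 2: a random Legendre transform.} Fix $N\ge1$. For $1\le j\le2N$, let $\eta_j=2^{-N-j/2}$ and $q_j=\lceil N/2+j/4\rceil$, so that $4^{-q_j}\le\eta_j\le4^{1-q_j}$. Take copies $U_j,U_j'$ of $U^{(q_j)}$ and copies $Y_{j,v}$ of $Y$. For $s=2^{-j}(1+t)$ with $t\in(0,1]$, set
\[
R(z,s)=(1-t)U_j(z)+tU_j'(z)+\eta_j\sum_{v\in Z_{q_j}}\Lambda_{q_j,v}(z)Y_{j,v}(t).
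\]
Draw a copy $R_\nu$ of $R$ for each of the $2d$ signed coordinate vectors $\nu$. For $p$ in $\Pp_N=\{p\in\R^d:1+|p|<4^N\}$, let $\nu$ be the first of these vectors with $p\cdot\nu=|p|$, and let $p'$ be $p$ with the corresponding coordinate deleted. Put
\begin{equation}\label{eq:G}
G(p)=\frac1s\Big(\max_{z\in Z}\{u\cdot z-R_\nu(z,s)\}-\frac{|u|_2^2}2\Big),\qquad s=\frac1{1+|p|},\quad u=sp'.
\end{equation}
Denote the law of $G$ by $Q_N$.

\textit{Step 3: a random convex function.} Draw $N$ with $\P(N=i)=2^{-i}$, $i\ge1$. For $1\le i<N$, draw $G_i^+,G_i^-\sim Q_{N-i}$, and set
\begin{equation}\label{eq:psi}
\psi(x)=|x|\vee\max_{1\le i<N}\ \sup_{p\in\Pp_{N-i}}\frac{p\cdot x-2^iG_i^+(p)}{1+2\big(G_i^+(p)-G_i^-(p)\big)_+}.
\end{equation}
This function is finite, convex and at least $|x|$, so $f_\psi\in\F$.

\textit{Step 4: location and scale.} Draw $(b,A)\in\R^d\times\R^{d\times d}$ from a continuous positive density, for instance a Gaussian one. Let $\Pi_*$ be the law of $x\mapsto|\det A|^{-1}f_\psi(A^{-1}(x-b))$.

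\begin{theorem}\label{thm:main}
There are constants $M,C$, depending only on $d$, such that for every $f_0\in\F$ and all $n\ge n_0$,
\[
\E_{f_0}\Pi_*\big(f:h(f,f_0)>Mr_n\mid X^n\big)\le Ce^{-nr_n^2}.
\]
For each $\kappa$, the same $n_0$ serves all $f_0\in\F^\kappa$.
\end{theorem}

The rate $r_n$ cannot be improved by any procedure.

\begin{theorem}\label{thm:minimax}
For every $d\ge1$, as $n\to\infty$,
\[
\inf_{\hat f}\sup_{f_0\in\F}\E_{f_0}h^2(\hat f,f_0)\asymp r_n^2 .
\]
The upper bound is attained by standardising with one half of the sample and computing the posterior mean under $\Pi_*$ from the other half.
\end{theorem}

The new parts of Theorem \ref{thm:minimax} are both bounds for $d=2$ and the upper bound for $d\ge4$. The remaining lower bounds and the case $d=1$ are in \cite{KS}. For $d=3$, the upper bound can also be deduced from the entropy estimate in \cite{KS}.

We turn to the univariate prior of \cite{MRS}. It is the law of the density proportional to $e^W$ on $[a,b]$ and zero elsewhere, where
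\begin{equation}\label{eq:W}
W(x)=\gamma_1\int_0^{b-a}\frac{u\wedge(x-a)}u\,dP(u)-\gamma_2(x-a).
\end{equation}
Given $(a,b)$, the variables $P$, $\gamma_1\ge0$ and $\gamma_2\in\R$ are independent, and each $\gamma_i$ has a density $\gtrsim e^{-c|\gamma|^{1/4}}$. The measure $P$ is a Dirichlet process. Its base measure is the restriction to $(0,b-a]$ of a finite measure $H$, and satisfies $H(U)\gtrsim\mathrm{Leb}(U)(b-a)^{-\eta}$ on that interval for some $\eta\ge0$. Theorems 2, 3 and 4 of \cite{MRS} treat, respectively, the following choices of end points:
\begin{itemize}
\item[(a)] $a,b$ are fixed, and $[a,b]$ contains the support of $f_0$;
\item[(b)] $a,b$ depend on $n$, with $-a,b\gg\log n$ and $b-a\lesssim n^{\mu/5}$ for some $\mu\le2$, and the density of $\gamma_1$ is $\gtrsim e^{-c\gamma^{1/(4+\mu)}}$;
\item[(c)] $(a,b)$ has a density $\gtrsim e^{-c|a|^q-c|b-a|^r}$ on $\{a<b\}$, for some $q,r>0$.
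\end{itemize}

\begin{theorem}\label{thm:DP}
Let $d=1$, $f_0\in\F^\kappa$ and $\eps_n=(\log n/n)^{2/5}$. Let $\Pi_n$ be the prior \eqref{eq:W} in any of the cases (a), (b), (c).
\begin{itemize}
\item[(i)] For some $M$ depending only on $\kappa$ and the prior, $\E_{f_0}\Pi_n(h(f,f_0)>M\eps_n\mid X^n)\to0$.
\item[(ii)] If $\log f_0$ has a continuous, strictly negative second derivative on some open interval, then $\E_{f_0}\Pi_n(h(f,f_0)\le c_*\eps_n\mid X^n)\to0$ for some $c_*>0$.
\end{itemize}
\end{theorem}

All the upper bounds rest on the following estimate.

\begin{proposition}\label{prop:mass}
For every $f_0\in\F$ and $0<\eps\le1$,
\[
\Pi_*\big(f:\chi^2(f_0,f)\le\eps^2\big)\ge\omega(f_0)e^{-C\Ent(\eps)},
\]
where $\omega$ is bounded away from zero on each $\F^\kappa$. Consequently, a subset of $\F^\kappa$ with pairwise Hellinger distances greater than $2\eps$ has at most $e^{C(d,\kappa)\Ent(\eps)}$ elements.
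\end{proposition}

The second assertion follows from the first, since the $\eps$-balls around such points are disjoint. Earlier entropy bounds were of order $\eps^{-1}\log^{3/2}(1/\eps)$ for $d=2$ \cite{KS}, and $\eps^{-(d-1)}\log^{(d+1)(d+2)/2}(1/\eps)$ for $d\ge4$ \cite{KDR}. The three regimes of $\Ent$ come from a single sum in the proof of the next result.

\begin{proposition}\label{prop:conj}
Let $g:\R^d\to[0,1]\cup\{\infty\}$ be convex and lower semi-continuous, with $\emptyset\ne\{g<\infty\}\subset[-1,1]^d$. Let $G\sim Q_N$ and $\eps=2^{-N}$. There is $C_1=C_1(d)\ge1$ such that, for either choice of sign,
\[
\P\Big(0\le\pm\big(G(p)-g^*(p)\big)\le C_1\eps\sqrt{1+|p|}\ \text{ for all }p\in\Pp_N\Big)\ge e^{-C\Ent(\eps)}.
\]
\end{proposition}

\section{Discussion}\label{sec:disc}

The planar lower bound uses densities that vanish like the power $1/\log n$ of the distance to a curved boundary. Each of about $\log n$ boundary layers then contributes $n^{-2/3}(\log n)^{-2/3}$ to the risk. In particular, for $d=2$ the logarithm in the risk bound of \cite{KS} for the MLE cannot be removed entirely. We do not determine the exact risk of the MLE, so the conjecture in \cite{KDR} that its logarithm is redundant for $d\ge4$ is not settled here.

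The prior $\Pi_*$ is explicit, but it was designed for its rate, and we make no claim about efficient posterior sampling. We also do not address adaptation to piecewise log-affine densities, which is known for the MLE in low dimensions \cite{FGKS}.

\section{Proofs}\label{sec:proofs}

Let $\Phi$ be the class of lower semi-continuous convex $\varphi:\R^d\to[1,\infty]$ with $\min\varphi=1$ and $\varphi(x)\ge|x|$. A \emph{$k$-tangent} of $\varphi$ is an affine function $\ell\le\varphi$ such that $\ell(y)=\varphi(y)\le k$ at some point $y$. A finite convex function $\psi$ is an \emph{$\eps$-minorant} of $\varphi$ if $|x|\le\psi\le\varphi$ and the following holds. For each $k\in\{2,4,8,\dots\}$ and each $k$-tangent $\ell$ whose slope $p$ satisfies $k\eps\sqrt{1+|p|}\le1/4$,
\begin{equation}\label{eq:T}
\psi\ge\ell-k^2\eps\sqrt{1+|p|}\quad\text{on }\{\ell\le k\}.
\end{equation}
The next four lemmas are proved in Section \ref{sec:tech}.

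\begin{lemma}\label{lem:normal}
There are $\sigma,c>0$, depending only on $d$ and $\kappa$, such that if $X$ has a density in $\F^\kappa$, then $X/\sigma$ has density $f_\varphi$ for some $\varphi\in\Phi$ with $\int e^{-\varphi}\ge c$.
\end{lemma}

\begin{lemma}\label{lem:minorant}
If $\psi$ is an $\eps$-minorant of $\varphi\in\Phi$, then $\int e^{-\psi}\{1\wedge(\varphi-\psi)\}^2\le C\eps^2$.
\end{lemma}

\begin{lemma}\label{lem:polygon}
If $d=1$ and $0<\eps\le1/2$, every $\varphi\in\Phi$ has a piecewise linear $\eps$-minorant with at most $C\eps^{-1/2}$ knots and slopes at most $\eps^{-2}$ in absolute value.
\end{lemma}

\begin{lemma}\label{lem:tests}
There is $M_0=M_0(d)$ such that for every $f_0\in\F$ and $\rho\ge M_0r_n$, some test $T$ satisfies
\[
\E_{f_0}T\le Ce^{-cn\rho^2},\qquad\sup_{f\in\F:\,h(f,f_0)>\rho}\E_f(1-T)\le Ce^{-cn\rho^2}.
\]
\end{lemma}

We also use that, whenever $\psi\le\varphi$ and both densities are defined,
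\begin{equation}\label{eq:chi}
\chi^2(f_\varphi,f_\psi)\le\frac{\int e^{-\psi}}{(\int e^{-\varphi})^2}\int_{\{\psi<\infty\}}e^{-\psi}\{1\wedge(\varphi-\psi)\}^2 .
\end{equation}
Indeed, put $S_0=\int e^{-\varphi}$, $S_1=\int e^{-\psi}$ and $D=\int_{\{\psi<\infty\}} e^{-\psi}(1-e^{\psi-\varphi})^2$. Then $1+\chi^2=S_1S_0^{-2}(D+2S_0-S_1)$, and $S_1(2S_0-S_1)\le S_0^2$.

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Let $B$ be the set of densities in the hypothesis, and put $L_n(f)=\prod_if(X_i)/f_0(X_i)$. Consider the event
\begin{equation}\label{eq:evidence}
\int L_n\,d\Pi\ge\Pi(B)e^{-2n\eps^2}.
\end{equation}
Under \eqref{eq:mass}, it fails with probability at most $1/(n\eps^2)$ by \cite[Lemma 8.1]{GGV}. For the $\chi^2$ neighbourhood, Jensen's inequality gives $\E_{f_0}[\Pi(B)/\int_BL_n\,d\Pi]\le(1+\eps^2)^n$. By Markov's inequality, the event then fails with probability at most $e^{-n\eps^2}$.

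Take the test of Lemma \ref{lem:tests} with $\rho=M\eps$. By Fubini's theorem, the expected posterior mass of $\{h(f,f_0)>M\eps\}$ is at most the failure probability of \eqref{eq:evidence} plus
\[
Ce^{-cM^2n\eps^2}\big(1+e^{(L+2)n\eps^2}\big).
\]
Choose $M\ge M_0$ with $cM^2\ge L+3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Once $nr_n^2\ge\log(1/\omega(f_0))$, Proposition \ref{prop:mass} gives $\Pi_*(\chi^2(f_0,f)\le r_n^2)\ge e^{-Lnr_n^2}$ with $L=L(d)$. Apply Theorem \ref{thm:gen}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minimax}]
\textit{Upper bound.} Let $\hat\mu,\hat\Sigma$ be the sample mean and covariance of the first $\lfloor n/2\rfloor$ observations. Isotropic log-concave laws have uniformly bounded fourth moments, by \eqref{eq:env} below. Chebyshev's inequality therefore shows that, with probability at least $1-C/n$, the conditional density of $\hat\Sigma^{-1/2}(X_n-\hat\mu)$ belongs to $\F^2$. Standardise the remaining observations in this way, compute the posterior mean and transform it back. The loss $h^2$ is affine invariant, convex and at most $2$. By Theorem \ref{thm:main}, the risk is at most $C(r_n^2+e^{-cnr_n^2}+1/n)\lesssim r_n^2$.

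\textit{Lower bound.} For $d\ne2$ this is \cite[Theorem 1]{KS}. Let $d=2$, $a=1/\log n$ and
\[
D=\{x:0\le x_1\le1,\ x_1^2\le x_2\le2\},\qquad t=x_2-x_1^2.
\]
The change of variables $x\mapsto(x_1,t)$ preserves area. For $1\le j\le J=\lfloor\frac13\log_2(na^2)\rfloor$, put
\[
m_j=\big\lceil(na^2)^{1/6}2^{-j/2}\big\rceil\asymp(na^2)^{1/6}2^{-j/2}.
\]
In the coordinates $(x_1,t)$, divide the layer $[0,1]\times[4^{-j},2\cdot4^{-j}]$ into rectangles with sides $2^{-j}/m_j$ and $4^{-j}/m_j$. There are $2^jm_j^2\asymp(na^2)^{1/3}$ of them in each layer.

Fix a nonzero smooth $\zeta$, compactly supported in $(0,1)^2$, with $\zeta(1-u,v)=-\zeta(u,v)$. For a rectangle $Q$ in layer $j$, let $b_Q$ be $c_0am_j^{-2}\zeta$, translated and rescaled to $Q$. For signs $\theta=(\theta_Q)$, define
\[
f_\theta(x)\propto t^a\exp\Big(\sum_Q\theta_Qb_Q(x_1,t)\Big)1_D(x).
\]

We check log-concavity along a line with direction $w$. On it, $\dot t=w_2-2x_1w_1$ and $\ddot t=-2w_1^2$. The second derivative of $a\log t$ is thus $-a(\dot t^2/t^2+2w_1^2/t)$. That of $b_Q$ is
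\[
w_1^2\partial_{11}b_Q+2w_1\dot t\,\partial_{1t}b_Q+\dot t^2\partial_{tt}b_Q-2w_1^2\partial_tb_Q .
\]
The four partial derivatives are bounded by $Cc_0a$ times $t^{-1}$, $t^{-3/2}$, $t^{-2}$ and $t^{-1}$, respectively. Hence $f_\theta\in\F$ for a small absolute constant $c_0$.

By the antisymmetry of $\zeta$, the normalising constant does not depend on $\theta$, and it is of order one. On the rectangles $t\ge n^{-2/3}$, so $t^a\asymp1$. Flipping one sign $\theta_Q$ therefore changes $f_\theta$ only on $Q$, by a squared Hellinger distance of order
\[
(am_j^{-2})^2\cdot8^{-j}m_j^{-2}\asymp1/n .
\]
The corresponding $n$-fold products have total variation distance bounded away from one. Assouad's lemma \cite[Section 2.7.2]{Tsy} bounds the minimax risk below by a constant times $n^{-1}J(na^2)^{1/3}\asymp n^{-2/3}(\log n)^{1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:DP}]
Write $\eps=\eps_n$, and note that $n\eps^2=\eps^{-1/2}\log n=n^{1/5}(\log n)^{4/5}$. Constants may depend on $\kappa$ and the prior, and in part (ii) on $f_0$.

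\textit{(i)} As in \cite{GV07,MRS}, we first truncate. By \eqref{eq:env}, we can choose $t_n=C\log n$ with $\P_{f_0}(|X_1|>t_n)\le n^{-2}$. Let $f_n$ be $f_0$ conditioned on $[-t_n,t_n]$. Then $h(f_0,f_n)\lesssim1/n$, and the laws of $X^n$ under $f_0$ and $f_n$ are within $1/n$ in total variation. Also $f_n\in\F^{2\kappa}$ for large $n$. By Theorem \ref{thm:gen}, it suffices to show that
\begin{equation}\label{eq:DPmass}
\Pi_n\big(\chi^2(f_n,f)\le C\eps^2\big)\ge e^{-Cn\eps^2}.
\end{equation}
In case (c), condition on values $-a,b\in[t_n,2t_n]$; this range has prior probability at least $e^{-(\log n)^C}$. In all cases, $[a,b]$ now contains the support of $f_n$, and $1\lesssim b-a\lesssim n^{2/5}$.

By Lemma \ref{lem:normal}, $f_n(x)\propto e^{-\varphi(x/\sigma)}$ with $\varphi\in\Phi$. Take $\psi$ from Lemma \ref{lem:polygon}, and put $w(x)=-\psi(x/\sigma)$. Suppose that $W-w$ is within $C\eps$ of a constant on $[a,b]$. After adding a constant to $W$, we have $w\le W\le w+C\eps$ there. Lemma \ref{lem:minorant} and \eqref{eq:chi} then give $\chi^2(f_n,f)\lesssim\eps^2$ for the density $f$ defined by $W$.

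On $[a,b]$, up to an additive constant,
\[
w(x)=\sum_{i=1}^m\beta_i\{u_i\wedge(x-a)\}-\bar\gamma_2(x-a),
\]
where $m\lesssim\eps^{-1/2}$, $0<u_i\le b-a$, $\beta_i>0$ and $\sum\beta_i+|\bar\gamma_2|\lesssim\eps^{-2}$. Round each $u_i$ up to a multiple of $\rho=(b-a)n^{-3}$ and merge equal values. This changes $w$ by $O(\eps)$. Put
\[
\bar\gamma_1=\sum_i\beta_iu_i\lesssim n^{4/5}(b-a),\qquad\bar p_i=\beta_iu_i/\bar\gamma_1,\qquad U_i=(u_i-\rho n^{-2},u_i].
\]
Let $U_0$ be the rest of $(0,b-a]$ and $\bar p_0=0$. (If $m=0$, then $\bar\gamma_1=0$ and no condition on $P$ is needed below.) The kernel in \eqref{eq:W} lies in $[0,1]$ and varies by at most $n^{-2}$ as $u$ ranges over $U_i$, $i\ge1$. So on $[a,b]$, the function $W-w$ differs from a constant by at most
\[
C\eps+|\gamma_1-\bar\gamma_1|+(b-a)|\gamma_2-\bar\gamma_2|+\bar\gamma_1\Big(n^{-2}+\sum_{i=0}^m|P(U_i)-\bar p_i|\Big).
\]

By the tail assumptions, the second and third terms are at most $\eps$ with probability at least $\exp(-Cn^{1/5}(\log n)^{1/4})$. The last term is $O(\eps)$ if the sum is at most $2n^{-2}$. We bound the probability of this event as in \cite[Lemma 10]{GV07}. The vector $(P(U_i))_{i=0}^m$ is Dirichlet, with parameters at least $n^{-C}$ and with bounded parameter sum. Its density is therefore at least $n^{-Cm}$ wherever all coordinates are at least $n^{-4}$. The points $(1-n^{-2})\bar p+n^{-2}\tilde p$, with $\tilde p$ in the simplex and $\min\tilde p_i\ge n^{-2}$, lie in that region and within $\ell^1$-distance $2n^{-2}$ of $\bar p$. They fill a volume of at least $n^{-Cm}$. Since $m\log n\lesssim n\eps^2$, this proves \eqref{eq:DPmass}.

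\textit{(ii)} We claim that, for all small $\zeta>0$,
\begin{equation}\label{eq:DPupper}
\Pi_n\big(h(f,f_0)\le\zeta\big)\le\exp\{-c\zeta^{-1/2}\log(1/\zeta)\}.
\end{equation}
Choose nondegenerate compact intervals $I\subset\operatorname{int}I'$, with $I'$ inside the given open interval. Hellinger convergence gives almost everywhere convergence along subsequences. For concave functions, this implies locally uniform convergence on an open interval where the limit is finite \cite[Theorem 10.8]{Roc}. Thus, for small $\zeta$, $h(f,f_0)\le\zeta$ forces $|\log f-\log f_0|\le1$ on $I'$. It follows that $I'\subset[a,b]$, that the measure $\nu=-W''$ satisfies $\nu(I)\le C$, and that
\[
\int_I(\log f-\log f_0)^2\le C\zeta^2 .
\]

Partition $I$ into $2r$ intervals $I_i$ of equal length. The $L^2(I_i)$-distance from $\log f_0$ to the affine functions is at least $cr^{-5/2}$. If $\nu(I_i)\le c_1/r$, then $\log f$ is uniformly within $Cc_1r^{-2}$ of an affine function on $I_i$. For small $c_1$, such an interval contributes at least $cr^{-5}$ to the last integral. Take $r=\lfloor c_2\zeta^{-1/2}\rfloor$ with $c_2$ small. Then at least $r$ intervals must have $\nu(I_i)>c_1/r$.

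Now $\nu(B)=\gamma_1\int_{B-a}u^{-1}dP(u)$. Because $I'\subset[a,b]$, the factor $u^{-1}$ varies by a bounded ratio on $I-a$. Hence at least $r$ of the ratios $\pi_i=P(I_i-a)/P(I-a)$ exceed $c/r$. Given $(a,b)$, these ratios are Dirichlet with parameters $\alpha_i=H(I_i-a)$, whose sum $\alpha$ is at most the total mass of $H$. (If $\alpha=0$, the event is null.) For a set $S$ of $r$ indices, the arithmetic--geometric mean inequality gives
\[
\E\prod_{i\in S}\pi_i=\frac{\prod_{i\in S}\alpha_i}{\alpha(\alpha+1)\cdots(\alpha+r-1)}\le\frac{(\alpha/r)^r}{\alpha\,(r-1)!}\le C^rr^{-2r}.
\]
Markov's inequality and a union bound over at most $4^r$ sets $S$ give a probability of at most $(C/r)^r$. This proves \eqref{eq:DPupper}.

We conclude as in \cite{Cas}. By \eqref{eq:DPmass} and \eqref{eq:evidence}, applied under $f_n$, the expected posterior mass of any set $B$ is at most $o(1)+e^{Cn\eps^2}\Pi_n(B)$. For $\zeta=c_*\eps$, the bound \eqref{eq:DPupper} is at most $\exp(-cc_*^{-1/2}n\eps^2)$. Take $c_*$ small.
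\end{proof}

\section{Technical results}\label{sec:tech}

\subsection{Proof of Proposition \ref{prop:conj}}

A shift of the Laplace density shows that, for $\sigma,\tau>0$ and $\theta\in\R$,
\begin{equation}\label{eq:lap}
\P(|\sigma\xi-\theta|\le\tau)\ge e^{-|\theta|/\sigma}(1-e^{-\tau/\sigma}).
\end{equation}
Write $I_lF=\sum_{v\in Z_l}F(v)\Lambda_{l,v}$ for multilinear interpolation on $Z_l$.

\begin{lemma}\label{lem:U}
Let $F:Z\to[-C_0,C_0]$ be convex, with $F-|z|_2^2/2$ concave. Then $0\le I_lF-F\le2d\,4^{-l}$ and, for $q\ge1$,
\[
\P\big(\|U^{(q)}-F\|_\infty\le(2d+2)4^{-q}\big)\ge\exp\{-C(d,C_0)(2^{q(d-1)}+q^2)\}.
\]
\end{lemma}

\begin{proof}
The value $I_lF(z)$ is an average of $F$ over grid points with barycentre $z$. By Jensen's inequality,
\[
0\le I_lF-F\le I_l(|z|_2^2/2)-|z|_2^2/2\le2d\,4^{-l}.
\]
Telescoping gives $I_qF=\sum_{l\le q}\sum_v\theta_{l,v}\Lambda_{l,v}$ with $|\theta_{l,v}|\le C(d,C_0)4^{-l}$. The hats of each level form a partition of unity. It therefore suffices that $|4^{-l}\xi_{l,v}-\theta_{l,v}|\le4^{-q}2^{l-q}$ for all $l,v$. By \eqref{eq:lap}, the negative logarithm of the probability of this event is at most a constant times
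\[
\sum_{l\le q}2^{l(d-1)}(1+q-l)\lesssim2^{q(d-1)}+q^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:Y}
Let $B$ be continuous and concave on $[0,1]$, with $B(0)=B(1)=0$ and $B'(0+)-B'(1-)\le A$. Then $\P(\|Y-B\|_\infty\le C)\ge e^{-C(1+\sqrt A)}$ for an absolute constant $C$.
\end{lemma}

\begin{proof}
Condition on $m$ being the least nonnegative integer with $4^m\ge A$. This has probability $2^{-m-1}$. Expand $B=\sum_{l,i}\theta_{l,i}\Delta_{l,i}$. The coefficient $\theta_{l,i}$ is the gap between $B$ and its chord at the midpoint of the support of $\Delta_{l,i}$. It is nonnegative, and at most $2^{-l}$ times the drop of $B'$ inside that support. Thus $\sum_i\theta_{l,i}\le2^{2m-l}$, and the levels $l>2m$ contribute at most $1$ in the supremum norm.

Put $\sigma_l=2^{m-l+|l-m|/2}$ and $\tau_l=2^{-|l-m|/4}$. As $\sum_l\tau_l\le C$, it suffices that $|\sigma_l\xi_{l,i}-\theta_{l,i}|\le\tau_l$ for all $l\le2m$ and all $i$. The ratio $\tau_l/\sigma_l$ equals $2^{(l-m)/4}$ for $l\ge m$ and $2^{-7(m-l)/4}$ for $l<m$. By \eqref{eq:lap}, the negative logarithm of the probability is at most
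\[
\sum_l2^{m-|l-m|/2}+C\sum_{l<m}2^l(1+m-l)+C\sum_{l\ge m}2^l\exp(-2^{(l-m)/4})\lesssim2^m\lesssim1+\sqrt A.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conj}]
The $2d$ fields $R_\nu$ are independent, so we may treat one $\nu$ at a time. Write $x_\nu=x\cdot\nu$, and $x'$ for the other coordinates of $x$. For $z\in Z$ and $0\le s\le2$, define the partial Moreau envelope
\[
F(z,s)=\min_{x:\,g(x)<\infty}\Big\{s\big(g(x)+x_\nu\big)-x_\nu+\tfrac12|x'-z|_2^2\Big\}.
\]
Clearly $|F|\le C$. As a partial minimum of a jointly convex function, $F(\cdot,s)$ is convex. As minima of affine functions, $F(\cdot,s)-|z|_2^2/2$ and $F(z,\cdot)$ are concave. The slopes of $F(z,\cdot)$ lie in $[-1,2]$.

Let $p\cdot\nu=|p|$, and let $s,u$ be as in \eqref{eq:G}. For each $x$, the maximum of $u\cdot z-|x'-z|_2^2/2$ is attained at $z=x'+u\in Z$. Since $1-s=s|p|$, we obtain
\[
\max_{z\in Z}\{u\cdot z-F(z,s)\}-\tfrac12|u|_2^2=\max_x\{u\cdot x'+(1-s)x_\nu-sg(x)\}=sg^*(p).
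\]
Compare this with \eqref{eq:G}, and note that $\eta_j\le\eps\sqrt s$ when $s>2^{-j}$. It is enough to show that, with the stated probability,
\begin{equation}\label{eq:goal}
0\le\pm(F-R_\nu)\le2C_2\eta_j\quad\text{on }Z\times(2^{-j},2^{1-j}],\qquad1\le j\le2N,
\end{equation}
for some $C_2=C_2(d)$.

Fix $j$, and for $s=2^{-j}(1+t)$ write
\[
F(z,s)=(1-t)F(z,2^{-j})+tF(z,2^{1-j})+B(z,t).
\]
By Lemma \ref{lem:U}, $|B-I_{q_j}B|\le4d\eta_j$, with interpolation in $z$. Let $\beta\in\R$. Suppose that $U_j$ and $U_j'$ are within $(2d+2)\eta_j$ of $F(\cdot,2^{-j})+\beta\eta_j$ and $F(\cdot,2^{1-j})+\beta\eta_j$, respectively. Suppose also that each $Y_{j,v}$ is within the constant of Lemma \ref{lem:Y} of $B(v,\cdot)/\eta_j$. Then $|R_\nu-F-\beta\eta_j|\le C_2\eta_j$, where $C_2$ does not depend on $\beta$. The choice $\beta=\mp C_2$ gives \eqref{eq:goal}.

It remains to bound the probability of these events. For $j\ge0$, let $D_j(z)$ be the slope of the chord of $F(z,\cdot)$ over $[2^{-j},2^{1-j}]$. For $j\ge1$, put
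\[
a_j=D_{j+1}-D_{j-1}\ge0,\qquad\delta_j=2^j\eta_j=\eps2^{j/2}.
\]
By concavity, the slope of $B(v,\cdot)/\eta_j$ drops by at most $a_j(v)/\delta_j$. The sum of the $a_j$ telescopes, so their averages $\bar a_j$ over $Z$ satisfy
\begin{equation}\label{eq:budget}
\sum_j\bar a_j\le6 .
\end{equation}
Each $a_j$ is a combination of four functions $F(\cdot,s)$ with coefficients $O(2^j)$. Lemma \ref{lem:U} thus gives $|a_j-I_{q_j}a_j|\lesssim\delta_j$. Every hat $\Lambda_{q_j,v}$ has average at least $c/\#Z_{q_j}$ over $Z$. Integrating $I_{q_j}a_j$ therefore shows that the mean of $a_j(v)$ over $v\in Z_{q_j}$ is at most $C(\bar a_j+\delta_j)$.

Now apply Lemmas \ref{lem:U} and \ref{lem:Y}, and the Cauchy--Schwarz inequality over $v$. Since $\#Z_{q_j}\asymp\eta_j^{-(d-1)/2}$, the negative logarithm of the probability of \eqref{eq:goal} is at most a constant times
\[
\sum_{j=1}^{2N}\Big\{N^2+\eta_j^{-(d-1)/2}\Big(1+\sqrt{\bar a_j/\delta_j}\Big)\Big\}
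\lesssim N^3+\eps^{-(d-1)}+\eps^{-d/2}\sum_{j=1}^{2N}2^{j(d-2)/4}\sqrt{\bar a_j}.
\]
The last sum is $O(1)$ for $d=1$ and $O(\eps^{-(d-2)/2})$ for $d\ge3$. For $d=2$ it is at most $\sqrt{12N}$, by \eqref{eq:budget} and the Cauchy--Schwarz inequality. In each case the total is $O(\Ent(\eps))$.
\end{proof}

\subsection{Proofs of Lemmas \ref{lem:normal}--\ref{lem:polygon}}

Isotropic log-concave densities have a common exponential envelope (\cite[Lemma 13]{Fre}; see also \cite{KS}). After an affine change of variables, this gives $A,B>0$, depending only on $d$ and $\kappa$, such that
\begin{equation}\label{eq:env}
f(x)\le e^{B-A|x|}\qquad\text{for all }f\in\F^\kappa,\ x\in\R^d .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:normal}]
Let $f$ be the density of $X$. Chebyshev's inequality gives $\|f\|_\infty\ge c(d,\kappa)$, and the supremum is attained by upper semi-continuity. By \eqref{eq:env}, there is $B'=B'(d,\kappa)\ge1$ with
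\[
\log\big(\|f\|_\infty/f(x)\big)\ge(A|x|-B')_+\ge A|x|/B'-1 .
\]
Take $\sigma=B'/A$ and $\varphi(x)=1+\log(\|f\|_\infty/f(\sigma x))$. Then $\varphi\in\Phi$, and $\int e^{-\varphi}=(e\sigma^d\|f\|_\infty)^{-1}$ is bounded below by \eqref{eq:env}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:minorant}]
Put $\Theta=\{1\wedge(\varphi-\psi)\}^2$. We show that, for $k\in\{2,4,8,\dots\}$,
\begin{equation}\label{eq:level}
\int_{\{\psi\le k/2\}}\Theta\le Ck^{d+4}\eps^2 .
\end{equation}
The lemma follows by summing over $k$, since $e^{-\psi}\le e^{-k/4}$ on $\{\psi>k/4\}$. If $k\eps>1/8$, then \eqref{eq:level} holds because $\psi\ge|x|$. Otherwise, put $\lambda=(4k\eps)^{-2}-1\ge3$ and
\[
\bar\varphi(x)=\min_y\{\varphi(y)+\lambda|x-y|_1\},\qquad E=\{\bar\varphi\le k\}.
\]
The function $\bar\varphi$ is convex and Lipschitz, and $|x|\le\bar\varphi\le\varphi$.

Let $x\in E$, let $y$ attain the minimum, and let $p$ be a subgradient of $\bar\varphi$ at $x$. Then $|p|\le\lambda$. The affine function $\ell(w)=\bar\varphi(x)+p\cdot(w-x)$ lies below $\varphi$, while
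\[
\ell(y)\ge\bar\varphi(x)-\lambda|x-y|_1=\varphi(y).
\]
Equality must therefore hold. Thus $\ell$ is a $k$-tangent of $\varphi$, and $|p|=\lambda$ whenever $y\ne x$. By \eqref{eq:T},
\begin{equation}\label{eq:onE}
\psi(x)\ge\bar\varphi(x)-k^2\eps\sqrt{1+|p|}\ge\bar\varphi(x)-k/4 .
\end{equation}
In particular, the convex set $\{\psi\le k/2\}$ does not meet $\{\bar\varphi=k\}$. It contains a minimiser of $\varphi$, where $\bar\varphi=1<k$. By connectedness, it is contained in $E$.

If $\bar\varphi(x)=\varphi(x)$, then \eqref{eq:onE} gives $\Theta(x)\le k^4\eps^2(1+|p|)$. If not, then $|p|=\lambda$ and $\Theta(x)\le1=16k^2\eps^2(1+|p|)$. Hence $\Theta\le16k^4\eps^2(1+|\nabla\bar\varphi|)$ almost everywhere on $E$.

Finally, $E\subset[-k,k]^d$. On each chord of $E$ parallel to an axis, $\bar\varphi$ is convex with values in $[0,k]$, and so has total variation at most $2k$. Therefore $\int_E(1+|\nabla\bar\varphi|)\le(d+1)(2k)^d$, which proves \eqref{eq:level}.
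\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:polygon}]
Fix a dyadic $k\le1/\eps$ and an integer $j\ge0$ with $2^{j+1}\le\eps^{-2}$. Consider the slopes $p$ of $k$-tangents with $2^j\le1+p\le2^{j+1}$. If there are any, they form a compact interval $[p_-,p_+]$, because $\varphi$ has closed, monotone subdifferential and compact sublevel sets. If $p_-=p_+$, keep that one tangent.

Otherwise, let $y_-\le y_+$ be points of contact for $p_-,p_+$ with $\varphi(y_\pm)\le k$. We have $y_+-y_-\le2k$ and $p_-(y_+-y_-)\le k$, so $y_+-y_-\le3k2^{-j}$. On $(p_-,p_+)$, the derivative of $\varphi^*$ lies in $[y_-,y_+]$. For any $m\ge1$, we can thus cut $[p_-,p_+]$ into at most $2m$ intervals of length at most $2^j/m$, inside each of which this derivative varies by at most $3k2^{-j}/m$. Then $\varphi^*$ is within $3k/m^2$ of its linear interpolant at the cut points. Consequently, each tangent $px-\varphi^*(p)$ with $p\in[p_-,p_+]$ exceeds the maximum of the tangents at the cut points by at most $3k/m^2$, for every $x$. Take $m=\lceil(3/(k\eps))^{1/2}2^{-j/4}\rceil$, so that $3k/m^2\le k^2\eps\sqrt{1+p}$, and keep the tangents at the cut points.

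Do the same for negative slopes. Let $\psi$ be the maximum of $|x|$ and all the tangents kept. It satisfies \eqref{eq:T}. Summing over $k$ and $j$, the number of tangents is $O(\log^2(1/\eps)+\eps^{-1/2})=O(\eps^{-1/2})$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:mass}}

Let $\varphi\in\Phi$. For $y\ge1$, let $\varphi_y$ equal $\varphi$ on $\{\varphi\le y\}$ and $+\infty$ elsewhere. For each $p$, the function
\[
y\mapsto\varphi_y^*(p)=\max\{p\cdot x-\varphi(x):\varphi(x)\le y\}
\]
is nondecreasing. It is also concave, being the maximum of a concave function under a convex constraint with right-hand side $y$.

Condition on $N$. For $1\le i<N$ and $k=2^{i-1}$, apply Proposition \ref{prop:conj} to $\varphi_{2k}(2k\,\cdot)/(2k)$ and $\varphi_k(2k\,\cdot)/(2k)$. Their transforms are $\varphi_{2k}^*/(2k)$ and $\varphi_k^*/(2k)$. Since $\sum_i\Ent(2^{i-N})\lesssim\Ent(2^{-N})$, with probability at least $e^{-C\Ent(2^{-N})}$ we have
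\begin{equation}\label{eq:good}
0\le G_i^+(p)-\frac{\varphi_{2k}^*(p)}{2k}\le\delta,\qquad0\le\frac{\varphi_k^*(p)}{2k}-G_i^-(p)\le\delta,\qquad\delta=2C_1k2^{-N}\sqrt{1+|p|},
\end{equation}
for all such $i$ and all $p\in\Pp_{N-i}$. We show that on this event, the function \eqref{eq:psi} is an $\eps'$-minorant of $\varphi$ with $\eps'=20C_12^{-N}$.

Put $D=G_i^+(p)-G_i^-(p)$, which is nonnegative by \eqref{eq:good}. For every $y\ge1$, monotonicity and concavity give
\[
\varphi_y^*(p)\le\varphi_{2k}^*(p)+(y-2k)_+\frac{\varphi_{2k}^*(p)-\varphi_k^*(p)}k\le2kG_i^+(p)+2Dy .
\]
Taking $y=\varphi(x)<\infty$ yields $p\cdot x-2kG_i^+(p)\le(1+2D)\varphi(x)$. Hence $\psi\le\varphi$.

Next, let $\ell$ be a $k$-tangent with $k=2^{i-1}$ and slope $p$, where $k\eps'\sqrt{1+|p|}\le1/4$. This inequality ensures that $i<N$ and $p\in\Pp_{N-i}$. We have $\varphi_k^*(p)=\varphi_{2k}^*(p)=\varphi^*(p)$ and $\ell(x)=p\cdot x-\varphi^*(p)$. So $D\le2\delta$ and, on $\{\ell\le k\}$,
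\[
\psi\ge\frac{\ell-2k\delta}{1+2D}\ge\ell-2k\delta-2Dk\ge\ell-6k\delta\ge\ell-k^2\eps'\sqrt{1+|p|}.
\]
This is \eqref{eq:T}.

Now let $X\sim f_0$ have mean $\mu$ and covariance $\Sigma$, and take $\sigma$ from Lemma \ref{lem:normal} with $\kappa=2$. Let $\omega(f_0)$ be the prior probability that $(b,A)$ is such that the density of $\sigma A^{-1}(X-b)$ lies in $\F^2$. This holds for all pairs $(\mu+\Sigma^{1/2}b',\sigma\Sigma^{1/2}A')$ with $(b',A')$ in a fixed neighbourhood of $(0,I)$. By compactness, $\omega$ is bounded away from zero on each $\F^\kappa$.

For any such $(b,A)$, the vector $A^{-1}(X-b)$ has density $f_\varphi$ with $\varphi\in\Phi$ and $\int e^{-\varphi}\ge c$. On the event \eqref{eq:good}, Lemma \ref{lem:minorant}, \eqref{eq:chi} and $\int e^{-\psi}\le\int e^{-|x|}$ give $\chi^2(f_\varphi,f_\psi)\le C4^{-N}$. Choose the least $N\ge1$ for which this bound is at most $\eps^2$. That value has prior probability $2^{-N}$, and $N+\Ent(2^{-N})\lesssim\Ent(\eps)$. Since $\chi^2$ is affine invariant, the proposition follows. \qed

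\subsection{Proof of Lemma \ref{lem:tests}}

We may assume that $\rho\le\sqrt2$ and, by affine invariance, that $f_0$ has mean zero and identity covariance. Let $T_0$ reject when the empirical measure and $P_{f_0}$ differ by more than $1/20$ on some half-space. By the Vapnik--Chervonenkis inequality, $\E_{f_0}T_0\le Ce^{-cn}$. If $P_f$ and $P_{f_0}$ differ by more than $1/10$ on some half-space, then Hoeffding's inequality gives $\E_f(1-T_0)\le Ce^{-cn}$.

Every other $f\in\F$ belongs to $\F^{64}$. To see this, fix a Euclidean unit vector $u$, and let $m$ and $\tau^2$ be the mean and variance of $u\cdot X$ under $f$. The two laws of $u\cdot X$ differ by at most $1/5$ on intervals. By Chebyshev's inequality, each of them therefore gives mass more than $1/2$ to both $[-2,2]$ and $[m-2\tau,m+2\tau]$. A univariate log-concave density with variance $\tau^2$ is bounded by $1/\tau$ \cite[Lemma 5.5]{LV}. Applied to the two laws, this gives $1/8<\tau<8$. The two intervals must intersect, so $|m|\le18$.

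Choose a maximal subset of $\{f\in\F^{64}:h(f,f_0)>\rho\}$ with pairwise distances at least $\rho/2$. If $M_0\ge5$, then by Proposition \ref{prop:mass} it has at most $e^{C\Ent(\rho/5)}\le e^{Cnr_n^2}$ elements. For each element $f_1$, the Le Cam--Birg\'e theorem \cite[Proposition D.8]{GV17} gives a test of $f_0$ against $\{f:h(f,f_1)<\rho/2\}$ with both errors at most $e^{-n\rho^2/8}$. Let $T$ be the maximum of these tests and $T_0$. For $M_0$ large enough, $T$ has the required properties. \qed

\end{document}
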